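\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Minimax optimal estimation of the time-dependent coefficient in the
multiplicative hazards model with sparse longitudinal covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the multiplicative hazards model with a time-varying coefficient when
the covariates are seen only at a few visits. The existing kernel estimator pairs
each failure with a nearly simultaneous measurement, and its error is of larger
order than $n^{-1/3}$. We instead use earlier measurements as instruments. If two
visits of a subject can fall close together, our estimator attains the rate
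$n^{-m/(2m+1)}$ for a coefficient of smoothness $m\ge1$, hence $n^{-2/5}$ when
$m=2$. This rate is minimax optimal, even if whole covariate trajectories are
observed. We prove asymptotic normality and the validity of a simultaneous
confidence band, and obtain the root-$n$ rate for a constant coefficient. The
condition on the visits cannot be dropped: with separated visits that stop at the
end of follow-up, no estimator improves on $n^{-m/(2m+2)}$.
\end{abstract}

\noindent\textbf{Keywords:} Instrumental variable; minimax rate; simultaneous
confidence band; varying coefficient model.

\section{Introduction}
Follow-up studies often relate a failure time to a marker that is measured only
when the subject attends a clinic. To let the effect of the marker change with
time, the model of Cox (1972) is extended to
\begin{equation}\label{model}
\lambda\{t\mid Z(r),r\le t\}=\lambda_0(t)e^{\beta_0(t)^TZ(t)},
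\end{equation}
where $Z(t)\in\mathbb R^p$ and both $\lambda_0$ and $\beta_0$ are unknown
functions. When the trajectory of $Z$ is available, local partial likelihood
estimates a twice differentiable $\beta_0$ at the rate $n^{-2/5}$ (Cai and Sun,
2003; Tian et al., 2005). With sparse visits, $Z$ is never seen at the failure
time. Carrying the last value forward is then biased, and joint modeling (Wulfsohn
and Tsiatis, 1997) requires a model for $Z$.

Kernel weighting avoids such a model, but converges slowly. For a constant
coefficient, Cao et al.\ (2015) obtained normal limits with normalization
$o(n^{1/3})$ if measurement stops at failure, and $o(n^{2/5})$ if it continues;
see also Cao and Fine (2021). Sun et al.\ (2023) raised the first of these to
$o(n^{3/8})$. For model \eqref{model}, the closest work, and to our knowledge the
best available result, is Theorem 1 of Sun and Cao (2023). It gives asymptotic
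normality with normalization $(nh_1h_2)^{1/2}$, where $h_1$ localizes the failure
time and $h_2$ the measurement time. Its condition
$(nh_1h_2)^{1/2}(h_1^2+h_2^2)\to0$ forces this normalization to be $o(n^{1/3})$.

In this paper, we show that the measurement time need not be localized. Let $Y(t)$
be the at-risk indicator. Because \eqref{model} conditions on the whole covariate
history, for every $r<t$,
\begin{equation}\label{key}
\E\{Z(r)\mid\text{failure observed at }t\}
=\frac{\E\{Z(r)Y(t)e^{\beta_0(t)^TZ(t)}\}}{\E\{Y(t)e^{\beta_0(t)^TZ(t)}\}}.
\end{equation}
The left side involves subjects who are measured at $r$ and fail at $t$. The right
side involves subjects who are measured at both $r$ and $t$. The identity is exact
at every lag $t-r$, so measurements long before a failure can be used without
bias. The resulting estimator has the same optimal rate as if the trajectories
were known. We also construct a simultaneous confidence band (SCB) at this rate,
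up to logarithmic factors.

Several ingredients are borrowed. Instruments were used in Cox estimating
equations to correct for measurement error by Huang and Wang (2000) and Song and
Wang (2014). Li et al.\ (2016) used visits as a sample of the risk set, in a
setting where covariates are also measured at the events. Our comparison within
fine strata follows Mantel and Haenszel (1959), and its bias has the product form
exploited by Robins et al.\ (2008). Combining a nested family of moment conditions
to secure identification is an idea of Dom\'inguez and Lobato (2004). We are not
aware of an earlier use of \eqref{key} to improve the rate for sparse covariates.

Section 2 defines the estimator and gives its risk bound, its limiting
distribution and the SCB. Section 3 gives lower bounds, and Section 4 concludes.
The proofs are in the Supplementary Material.

\section{Estimation and Inference}
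\subsection{Problem Set Up and Notations}
There are $n$ independent and identically distributed subjects; we omit the
subject index when convenient. A subject has failure time $T$, censoring time
$C\le\tau$ and a left-continuous covariate process $Z$. Put $X=\min(T,C)$,
$\delta=I(T\le C)$, $N(t)=\delta I(X\le t)$ and $Y(t)=I(X\ge t)$. As usual, model
\eqref{model} with independent censoring means that
\[
\mathcal M(t)=N(t)-\int_0^tY(v)\lambda_0(v)e^{\beta_0(v)^TZ(v)}dv
\]
is a martingale in the filtration generated by $(N,Y,Z)$. Visits are scheduled at
times $R_1<\dots<R_M$ in $(0,\tau]$, with counting process $N^*$. Measurement
stops at $X$, so we observe
$O=(X,\delta,\{(R_k,Z(R_k)):R_k\le X\})$.

Let $D=\{(r,t):0<r<t\le\tau\}$. Points of $D$ are written $x=(r,t)$ and
$x'=(r',t')$. Define the visit rate $\lambda^*$ and the pair rate $\rho$ by
\[
\E\,dN^*(t)=\lambda^*(t)dt,\qquad \E\{dN^*(r)dN^*(t)\}=\rho(r,t)\,dr\,dt
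\quad\text{on }D,
\]
and put $a(x)=\lambda^*(r)\lambda_0(t)$. For $b\in\mathbb R^p$ and a random
variable $V$, let
\[
g(t,b)=\E\{Y(t)e^{b^TZ(t)}\},\qquad
\E_{t,b}V=\frac{\E\{VY(t)e^{b^TZ(t)}\}}{g(t,b)},\qquad \mu(x,b)=\E_{t,b}Z(r).
\]
Write $g_0(t)=g\{t,\beta_0(t)\}$ and $\mu_0(x)=\mu\{x,\beta_0(t)\}$. The Euclidean
and operator norms are denoted by $|\cdot|$, and $z^{\otimes0}=1$,
$z^{\otimes1}=z$, $z^{\otimes2}=zz^T$. Fix a smoothness $m\ge1$, a constant
$L\ge1$ and a time $s_0\in(0,\tau)$, and let $\ell=\lceil m\rceil-1$.

\subsection{Estimation}
The two sides of \eqref{key} are sampled at different unknown rates, proportional
to $a$ and to $\rho$. We remove these rates by stratification. For an integer $J$,
let $\eps=\tau/J$, $t_l=l\eps$ and $I_l=(t_{l-1},t_l]$. The strata are
$Q_{kl}=(I_k\times I_l)\cap D$ for $1\le k\le l\le J$. For $\nu=0,1$, define
\begin{align*}
A^{(\nu)}_{ikl}&=\iint_{Q_{kl}}Z_i(r)^{\otimes\nu}\,dN_i^*(r)\,dN_i(t),\\
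B^{(\nu)}_{ikl}(b)&=\iint_{Q_{kl}}Z_i(r)^{\otimes\nu}Y_i(t)e^{b^TZ_i(t)}
\,dN_i^*(r)\,dN_i^*(t).
\end{align*}
Both can be computed from $O_i$.

Let $K\ge0$ be a bounded kernel that vanishes outside $[-1,1]$ and is bounded away
from zero on $[-1/2,1/2]$. For a grid point $s\in\{t_1,\dots,t_J\}$ and a bandwidth
$h$, put
\[
y_l=(t_l-s)/h,\qquad w_l=K(y_l)/h,\qquad P_l=(1,y_l,\dots,y_l^\ell)^T\otimes I_p.
\]
We approximate $\beta_0$ on $I_l$ by $P_l^T\theta$, where $\theta\in\mathbb R^d$ and
$d=p(\ell+1)$. For $j=1,\dots,J$, compare the failure of subject $i$ with the
visits of subject $i'$ at lags up to $j\eps$ through
\[
H_j(O_i,O_{i'};\theta)=\frac1{\eps^2}\sum_lw_lP_l\sum_{k:\,0\le l-k<j}
\big\{A^{(1)}_{ikl}B^{(0)}_{i'kl}(P_l^T\theta)
-A^{(0)}_{ikl}B^{(1)}_{i'kl}(P_l^T\theta)\big\}.
\]
A sufficiently small fixed maximal lag identifies $\theta$. To avoid choosing it,
we stack all lags as $H=J^{-1/2}(H_1^T,\dots,H_J^T)^T$ and set
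\begin{equation}\label{est}
U_n(\theta)=\frac1{n(n-1)}\sum_{i\ne i'}H(O_i,O_{i'};\theta),\qquad
\hat\theta\in\arg\min_{\theta\in\Theta}|U_n(\theta)|,\qquad
\hat\beta(s)=\Pi\hat\theta.
\end{equation}
Here $\Theta=\{\theta:|\theta|\le3L+1\}$ and $\Pi$ extracts the first $p$
coordinates. For $s\in I_l$ we put $\hat\beta(s)=\hat\beta(t_l)$, and we extend all
related quantities off the grid in the same way.

In the following conditions, $\omega$ is a fixed nondecreasing function with
$\omega(0+)=0$.
\begin{enumerate}[label=(C\arabic*)]
\item $N^*$ is independent of $(Z,T,C)$. Also $M\le L$,
$L^{-1}\le\lambda^*\le L$ and $\rho\le L$.
\item $|Z|\le L$, $L^{-1}\le\lambda_0\le L$, $\Pr(X\ge\tau)\ge L^{-1}$, and
$\var\{Z(t)\mid X\ge t\}\ge L^{-1}I_p$ for all $t$. On $D$,
\[
\E\{Y(r)-Y(t)+Y(t)|Z(t)-Z(r)|\}\le\omega(t-r).
\]
\item The derivatives of $\beta_0$ of orders $0,\dots,\ell$ are bounded by $L$, and
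$|\beta_0^{(\ell)}(t)-\beta_0^{(\ell)}(t')|\le L|t-t'|^{m-\ell}$.
\item For $x,x'\in D$,
$\;|a(x)\rho(x')-a(x')\rho(x)|\,|\mu_0(x)-\mu_0(x')|\le L|x-x'|$.
\item For every $\Delta>0$,
$\;\inf_{s_0/2\le t\le\tau}\int_{\max(t-\Delta,0)}^t\rho(r,t)\,dr>0$.
\end{enumerate}

Conditions (C1) and (C2) are uniform versions of the usual independence and
nondegeneracy assumptions, together with boundedness and stochastic continuity.
The visit process need not be Poisson, and the paths of $Z$ need not have bounded
variation. Condition (C4) holds, for a large enough $L$, in either of two cases.
The first is that $g_0$ and $g_0\mu_0$ are Lipschitz, with no smoothness of
$\lambda_0$, $\lambda^*$ or $\rho$. Condition (A3) of Sun and Cao (2023) asks for
two derivatives of moments of this kind. The second is that $\lambda_0$,
$\lambda^*$ and $\rho$ are Lipschitz, with no further smoothness of $Z$.

Condition (C5) is the substantive new assumption. It holds, for instance, if
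$\Pr(M\ge2)>0$ and, given $M$, the visits are an ordered sample from a fixed
density bounded away from zero and infinity. Theorem \ref{lower} shows that it
cannot be deleted.

For a fixed law of the visits, let $\mathcal P$ be the set of laws of $(Z,T,C)$
that satisfy the model and (C2)--(C4). The constants in $\lesssim$ and $O(\cdot)$
may depend on $p,m,L,\omega,\tau,s_0,K$ and the law of the visits, but not on $n$,
$s$ or the member of $\mathcal P$. For inference we use bandwidths with
\begin{equation}\label{bw}
n^{-\gamma}\le h\le n^{-1/(2m+1)}\log n\ \text{ for some }\gamma<2/5,\qquad
\eps\asymp n^{-1/2}h^{-1/4}.
\end{equation}

\begin{theorem}\label{main}
Assume (C1)--(C5).
\begin{enumerate}[label=(\roman*)]
\item There is $c_0\in(0,1)$ such that, if $h\le c_0$ and
$n^{-1/2}\le\eps\le c_0h$, then
\[
\sup_{\mathcal P}\ \sup_{s_0\le s\le\tau}\E|\hat\beta(s)-\beta_0(s)|^2
\lesssim h^{2m}+\eps^2+(nh)^{-1}.
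\]
The bound is of order $n^{-2m/(2m+1)}$ when $h\asymp n^{-1/(2m+1)}$ and
$\eps\lesssim(nh)^{-1/2}$.
\item Under \eqref{bw}, for each $s\in[s_0,\tau]$,
\[
(nh)^{1/2}\,\Sigma_n(s)^{-1/2}\{\hat\beta(s)-\beta_0(s)-\mathcal B_n(s)\}
\stackrel{d}{\to}N(0,I_p).
\]
The matrix $\Sigma_n(s)$, defined in \eqref{phi}, has eigenvalues bounded away
from zero and infinity. The bias $\mathcal B_n(s)=O(h^m+\eps)$ is nonrandom, and
may be omitted if $nh^{2m+1}\to0$. Moreover,
\[
\sup_{s_0\le s\le\tau}|\hat\beta(s)-\beta_0(s)|=O_p\big[h^m+\{\log n/(nh)\}^{1/2}\big].
\]
\end{enumerate}
\end{theorem}

To estimate the variance, let $\hat G$ be the Jacobian of $U_n$ at $\hat\theta$, and
let $\hat\Lambda=-\Pi(\hat G^T\hat G)^{-1}\hat G^T$. Define
\begin{gather*}
\hat\psi_i(\theta)=\frac1{n-1}\sum_{i'\ne i}
\{H(O_i,O_{i'};\theta)+H(O_{i'},O_i;\theta)\},\\
\hat\varphi_i(s)=\hat\Lambda\hat\psi_i(\hat\theta),\qquad
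\hat\Sigma_n(s)=\frac hn\sum_{i=1}^n\hat\varphi_i(s)^{\otimes2}.
\end{gather*}

\begin{corollary}\label{sand}
Under (C1)--(C5) and \eqref{bw},
$\sup_{s_0\le s\le\tau}|\hat\Sigma_n(s)-\Sigma_n(s)|=O_p(n^{-c})$ for some $c>0$.
\end{corollary}

\begin{corollary}\label{const}
Assume (C1)--(C5) with $\beta_0$ constant. In the definitions above, take $d=p$,
$P_l=I_p$, $w_l=1/\tau$ for all $l$, and $h=1$. If $n^{-1/2}\le\eps\lesssim n^{-1/2}$,
then $\sup\E|\hat\beta-\beta_0|^2\lesssim n^{-1}$, the supremum being over such laws
in $\mathcal P$. If the right side of (C4) can be replaced by $L|x-x'|^{1+\gamma}$
for some $\gamma\in(0,1]$, and $\eps\asymp n^{-1/(2+\gamma)}$, then
\[
n^{1/2}\hat\Sigma_n^{-1/2}(\hat\beta-\beta_0)\stackrel{d}{\to}N(0,I_p),
\qquad \hat\Sigma_n=O_p(1).
\]
\end{corollary}

\subsection{The Construction of Simultaneous Confidence Band}
Fix a nonzero contrast $v\in\mathbb R^p$ and let
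$\hat\sigma(s)^2=v^T\hat\Sigma_n(s)v/(nh)$. Like Tian et al.\ (2005) and Sun and
Cao (2023), we perturb the estimating function. Draw independent standard normal
variables $\xi_i$, independently of the data, and put
\[
\tilde{\mathcal S}=\sup_{s_0\le s\le\tau}\hat\sigma(s)^{-1}
\Big|n^{-1}\sum_{i=1}^n\xi_i\,v^T\hat\varphi_i(s)\Big|.
\]
Let $c_\alpha$ be its $1-\alpha$ quantile given the data, where $0<\alpha<1$. Sun
and Cao (2023) justify their perturbation at each fixed time. The next theorem
concerns the supremum.

\begin{theorem}\label{band}
Under (C1)--(C5) and \eqref{bw}, if $nh^{2m+1}\log n\to0$, then
\[
\Pr\big[|v^T\{\hat\beta(s)-\beta_0(s)\}|\le c_\alpha\hat\sigma(s)
\text{ for all }s\in[s_0,\tau]\big]\to1-\alpha.
\]
The width of the band is $O_p[\{\log n/(nh)\}^{1/2}]$, uniformly in $s$.
\end{theorem}

\subsection{Bandwidth Selection}
The rule $\eps\asymp n^{-1/2}h^{-1/4}$ serves in both theorems, so only $h$ has to
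be chosen. The choice $h\asymp n^{-1/(2m+1)}$ balances squared bias and variance.
The choice $h\asymp(\log n/n)^{1/(2m+1)}$ gives uniform error
$O_p\{(\log n/n)^{m/(2m+1)}\}$. For the band, $h=n^{-1/(2m+1)}/\log n$ is
admissible. We do not analyze data-driven bandwidths.

\section{Lower Bounds}
It is natural to ask whether the rate in Theorem \ref{main} can be improved, and
whether (C5) or the restriction $s>0$ can be removed. All three answers are
negative. Let
\[
\mathcal R_n(s)=\inf_{\tilde\beta}\sup_{\mathcal P}\E|\tilde\beta-\beta_0(s)|^2,
\]
where the infimum is over all estimators based on $O_1,\dots,O_n$.

\begin{theorem}\label{lower}
Fix a law of the visits satisfying (C1) and a time $s\in[0,\tau]$. Let $L$ be
sufficiently large, and let $\omega(u)\ge Lu$. The following hold for large $n$,
with constants that may depend on $s$.
\begin{enumerate}[label=(\roman*)]
\item $\mathcal R_n(s)\gtrsim n^{-2m/(2m+1)}$, even if the estimator is also given
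the whole trajectories of $Z$.
\item If $0<s<\tau$ and, for some $\Delta>0$, there is almost surely at most one
visit in $(s-\Delta,s+\Delta)$, then $\mathcal R_n(s)\gtrsim n^{-2m/(2m+2)}$.
\item If $s=0$, then $\mathcal R_n(s)\gtrsim n^{-2m/(2m+2)}$.
\end{enumerate}
These bounds remain true on the subclass in which the paths of $Z$ are smooth with
total variation at most $L$, and $\lambda_0(t)$, $g_0(t)$ and
$\E\{Z(r)Y(t)e^{\beta_0(t)^TZ(t)}\}$ are smooth on $[0,\tau]^2$ with all
derivatives of order at most $m$ bounded by $L$.
\end{theorem}

Under (C5), the minimax risk on $[s_0,\tau]$ is therefore of exact order
$n^{-2m/(2m+1)}$. For $m=2$, part (ii) shows that with separated visits no
estimator improves on the error $n^{-1/3}$, even under smoothness of the kind
assumed by Sun and Cao (2023). Parts (ii) and (iii) use the convention that
measurement stops at $X$.

\section{Concluding Remarks}
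When visits can fall close together, sparse observation of the covariates does not
change the optimal rate for $\beta_0$. The gain comes from the assumption in
\eqref{model} that past covariate values affect the hazard only through the current
value. Our method relies on this assumption, and would not apply if \eqref{model}
held only conditionally on $Z(t)$.

We have determined the rate, not the best constant, and do not claim that our
instruments are efficient. We have not proved upper bounds matching parts (ii) and
(iii) of Theorem \ref{lower}, nor studied finite-sample performance. Unbounded
covariates and visit times that depend on the covariates are not covered.

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
\setlength{\itemsep}{0pt}}\small
\item Cai, Z. and Sun, Y. (2003). Local linear estimation for time-dependent
coefficients in Cox's regression models. \emph{Scand. J. Statist.} 30, 93--111.
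\item Cao, H., Churpek, M. M., Zeng, D. and Fine, J. P. (2015). Analysis of the
proportional hazards model with sparse longitudinal covariates. \emph{J. Amer.
Statist. Assoc.} 110, 1187--1196.
\item Cao, H. and Fine, J. P. (2021). On the proportional hazards model with last
observation carried forward covariates. \emph{Ann. Inst. Statist. Math.} 73,
115--134.
\item Chernozhukov, V., Chetverikov, D. and Kato, K. (2015). Comparison and
anti-concentration bounds for maxima of Gaussian random vectors. \emph{Probab.
Theory Related Fields} 162, 47--70.
\item Chernozhukov, V., Chetverikov, D. and Kato, K. (2017). Central limit theorems
and bootstrap in high dimensions. \emph{Ann. Probab.} 45, 2309--2352.
\item Cox, D. R. (1972). Regression models and life-tables. \emph{J. Roy. Statist.
Soc. B} 34, 187--220.
\item Dom\'inguez, M. A. and Lobato, I. N. (2004). Consistent estimation of models
defined by conditional moment restrictions. \emph{Econometrica} 72, 1601--1615.
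\item Gin\'e, E., Lata\l a, R. and Zinn, J. (2000). Exponential and moment
inequalities for $U$-statistics. In \emph{High Dimensional Probability II}, 13--38.
\item Huang, Y. and Wang, C. Y. (2000). Cox regression with accurate covariates
unascertainable: a nonparametric-correction approach. \emph{J. Amer. Statist.
Assoc.} 95, 1209--1219.
\item Li, S., Sun, Y., Huang, C.-Y., Follmann, D. A. and Krause, R. (2016).
Recurrent event data analysis with intermittently observed time-varying covariates.
\emph{Stat. Med.} 35, 3049--3065.
\item Mantel, N. and Haenszel, W. (1959). Statistical aspects of the analysis of
data from retrospective studies of disease. \emph{J. Natl. Cancer Inst.} 22,
719--748.
\item Robins, J., Li, L., Tchetgen, E. and van der Vaart, A. (2008). Higher order
influence functions and minimax estimation of nonlinear functionals. \emph{IMS
Collections} 2, 335--421.
\item Song, X. and Wang, C.-Y. (2014). Proportional hazards model with covariate
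measurement error and instrumental variables. \emph{J. Amer. Statist. Assoc.} 109,
1636--1646.
\item Sun, D., Sun, Z., Zhao, X. and Cao, H. (2023). Kernel meets sieve: transformed
hazards models with sparse longitudinal covariates. arXiv:2308.15549.
\item Sun, Z. and Cao, H. (2023). Regression analysis of multiplicative hazards model
with time-dependent coefficient for sparse longitudinal covariates. arXiv:2310.15877.
\item Tian, L., Zucker, D. and Wei, L. J. (2005). On the Cox model with time-varying
regression coefficients. \emph{J. Amer. Statist. Assoc.} 100, 172--183.
\item Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}.
Springer.
\item Wulfsohn, M. S. and Tsiatis, A. A. (1997). A joint model for survival and
longitudinal data measured with error. \emph{Biometrics} 53, 330--339.
\end{list}

\newpage
\appendix
\section*{Supplementary material}
Section A proves Theorem \ref{main} and the two corollaries. Section B proves
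Theorem \ref{band}, and Section C proves Theorem \ref{lower}.

\section{Proofs of main results}
Fix a grid point $s\in[s_0,\tau]$. Sums over $l$ are restricted to $w_l>0$, and $W$
is the union of the corresponding $I_l$. Let $\theta^0$ have blocks
$h^\nu\beta_0^{(\nu)}(s)/\nu!$ for $0\le\nu\le\ell$, and let $b_l^0=P_l^T\theta^0$.
Then $|\theta^0|\le3L$. By Taylor's theorem and the Lipschitz continuity of $\beta_0$,
\begin{equation}\label{taylor}
|b_l^0-\beta_0(t)|\lesssim h^m+\eps\qquad(t\in I_l).
\end{equation}
Let $u=\E U_n$ and $u_j=\E H_j$. A dot denotes the Jacobian in $\theta$. Put
$G=\dot u(\theta^0)$ and $\Lambda=-\Pi(G^TG)^{-1}G^T$. With
$\psi_1(o)=\E H(o,O;\theta^0)$ and $\psi_2(o)=\E H(O,o;\theta^0)$, define
\begin{equation}\label{phi}
\varphi_i(s)=\Lambda\{\psi_1(O_i)+\psi_2(O_i)-2u(\theta^0)\},\qquad
\Sigma_n(s)=h\,\var\{\varphi_1(s)\}.
\end{equation}
Finally, let $r_n=(nh)^{-1/2}$ and $\eta=\omega(\eps)+\eps+h^m$, and write
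$\|\cdot\|_q$ for the $L^q$ norm. The three lemmas assume the conditions of Theorem
\ref{main}(i), with $c_0$ small enough.

\begin{lemma}\label{mean}
(a) $|u(\theta^0)|\lesssim h^m+\eps$.
(b) $|u(\theta)-u(\theta^0)|\gtrsim|\theta-\theta^0|$ for all $\theta\in\Theta$. In
particular, $G^TG\gtrsim I_d$ and $|\Lambda|\lesssim1$.
\end{lemma}

\begin{lemma}\label{fluct}
For every $q\ge2$, with constants depending on $q$,
\begin{gather*}
\Big\|\sup_\Theta\big(|U_n-u|+|\dot U_n-\dot u|\big)\Big\|_q\lesssim r_n,\\
\Big\|U_n(\theta^0)-u(\theta^0)-\frac1n\sum_i\{\psi_1(O_i)+\psi_2(O_i)-2u(\theta^0)\}
\Big\|_q\lesssim r_n(n\eps^2)^{-1/2}.
\end{gather*}
\end{lemma}

\begin{lemma}\label{nondeg}
The eigenvalues of $\Sigma_n(s)$ are bounded away from zero and infinity.
\end{lemma}

\subsection{Proof of Lemma \ref{mean}}
All vectors $b$ below lie in a fixed ball, on which $g(t,b)$ is bounded away from
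zero and infinity. Condition on $N^*$, which is independent of $(Z,T,C)$. Since
$t\mapsto Z(r)I(t>r)$ is predictable, the martingale property gives
\[
\E A^{(\nu)}_{ikl}=\int_{Q_{kl}}a(x)g_0(t)\mu_0(x)^{\otimes\nu}dx,\qquad
\E B^{(\nu)}_{ikl}(b)=\int_{Q_{kl}}\rho(x)g(t,b)\mu(x,b)^{\otimes\nu}dx.
\]
Hence $u_j(\theta)=\sum_lw_lP_l\sum_{0\le l-k<j}f_{kl}(P_l^T\theta)$, where
\begin{equation}\label{f}
f_{kl}(b)=\eps^{-2}\int_{Q_{kl}}\int_{Q_{kl}}a(x)g_0(t)\rho(x')g(t',b)
\{\mu_0(x)-\mu(x',b)\}\,dx\,dx'.
\end{equation}
The function $f_{kl}$ and its first two derivatives are $O(\eps^2)$. Also
$|P_l|\lesssim1$ and $\sum_lw_l\sum_k\eps^2\lesssim1$. So $u$ has bounded first and
second derivatives on $\Theta$.

(a) By \eqref{taylor}, replacing $b_l^0$ by $\beta_0(t')$ in the integrand of
$f_{kl}(b_l^0)$ causes an error $O\{\eps^2(h^m+\eps)\}$. On exchanging $x$ and $x'$
and averaging, the resulting integral becomes
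\[
\frac1{2\eps^2}\int_{Q_{kl}}\int_{Q_{kl}}g_0(t)g_0(t')
\{a(x)\rho(x')-a(x')\rho(x)\}\{\mu_0(x)-\mu_0(x')\}\,dx\,dx'.
\]
This is $O(\eps^3)$ by (C4). Summing over the strata proves (a).

(b) We first record a continuity property. Let $F$ be a bounded Lipschitz function,
and let $\Xi$ be a process whose paths are uniformly bounded and uniformly
Lipschitz. For $x,x'\in Q_{kl}$,
\begin{equation}\label{cont}
\big|\E_{t,\beta_0(t)}F\{Z(r),Z(t),\Xi(t)\}
-\E_{t',b_l^0}F\{Z(r'),Z(t'),\Xi(t')\}\big|\lesssim\eta.
\end{equation}
To see this, replace $Y(t)$ and $Y(t')$ by $Y(t\vee t')$ in the numerators and
denominators, and compare the arguments one at a time. Each step costs $O(\eta)$ by
(C2) and \eqref{taylor}.

The Jacobian of $\mu(x,b)$ in $b$ is the cross-covariance $\Gamma(x,b)$ of $Z(r)$ and
$Z(t)$ under $\E_{t,b}$. By (C2), it differs by $O\{\omega(t-r)\}$ from the
covariance of $Z(t)$ under $\E_{t,b}$. The latter is $\gtrsim I_p$, because the
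density of the tilted law with respect to the law given $X\ge t$ is bounded below.
So there is a constant $\Delta_0\in(0,\tau]$ such that
\begin{equation}\label{rel}
z^T\Gamma(x,b)z\gtrsim|z|^2\qquad(z\in\mathbb R^p,\ t-r\le\Delta_0).
\end{equation}

Take $j$ with $\Delta_0/2\le j\eps\le\Delta_0$. For small $c_0$ there are $\gtrsim J$
such $j$. The strata with $l-k<j$ lie in $\{t-r\le\Delta_0\}$ and cover
$D\cap\{t-r\le\Delta_0/4\}$. In the integrand of $f_{kl}(b)-f_{kl}(b_l^0)$, the
factor multiplying $a(x)g_0(t)\rho(x')$ is
\[
-g(t',b)\{\mu(x',b)-\mu(x',b_l^0)\}
+\{g(t',b)-g(t',b_l^0)\}\{\mu_0(x)-\mu(x',b_l^0)\}.
\]
Apply \eqref{rel} to the first term along the segment from $b_l^0$ to $b$, and apply
\eqref{cont} to the second. Since $Q_{kl}$ has area at least $\eps^2/2$ and
$a g_0\gtrsim1$, there are constants $c_1,c_2>0$ with
\[
(b-b_l^0)^T\{f_{kl}(b)-f_{kl}(b_l^0)\}
\le-\Big(c_1\int_{Q_{kl}}\rho-c_2\eta\eps^2\Big)|b-b_l^0|^2.
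\]
For small $c_0$ we have $W\subset[s_0/2,\tau]$, so (C5) gives
$\sum_{0\le l-k<j}\int_{Q_{kl}}\rho\gtrsim\eps$. The second terms sum over $k$ to
$O(\eta\eps)$, and are absorbed when $c_0$ is small. Therefore
\[
-(\theta-\theta^0)^T\{u_j(\theta)-u_j(\theta^0)\}
\gtrsim\sum_l\eps w_l|P_l^T(\theta-\theta^0)|^2\gtrsim|\theta-\theta^0|^2.
\]
The last step holds because the terms with $-1/2\le y_l\le0$ dominate a multiple of
a Riemann sum, of mesh $\eps/h\le c_0$, for a positive definite Gram matrix. Thus
$|u_j(\theta)-u_j(\theta^0)|\gtrsim|\theta-\theta^0|$ for $\gtrsim J$ values of $j$,
which proves the inequality in (b). Letting $\theta\to\theta^0$ along lines gives
$G^TG\gtrsim I_d$. \qed

\subsection{Proof of Lemma \ref{fluct}}
Let $\iota_i$ indicate that subject $i$ has an observed failure or visit in $W$. Then
$\E\iota_i\lesssim h$. Uniformly on $\Theta$, each $H_j$ and its first two
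derivatives are bounded by a multiple of
\[
\bar H(O_i,O_{i'})=h^{-1}\eps^{-2}\sum_l\sum_kA^{(0)}_{ikl}B^{(0)}_{i'kl}(0).
\]
The sums of $A^{(0)}_{ikl}$ and of $B^{(0)}_{ikl}(0)$ over these strata are at most
$L\iota_i$ and $L^2\iota_i$. Each summand has mean $O(\eps^2)$. Hence, for $\bar H$
with its arguments in either order,
\begin{equation}\label{env}
\bar H\lesssim\frac{\iota_i\iota_{i'}}{h\eps^2},\qquad
\E(\bar H\mid O_i)\lesssim\frac{\iota_i}{h},\qquad
\E(\bar H^2\mid O_i)\lesssim\frac{\iota_i}{h^2\eps^2}.
\end{equation}

It suffices to treat $q>\max(2,d)$. Fix $\theta$ and one coordinate of $H_j$, or of a
first or second derivative of $H_j$. Symmetrize it, and apply Hoeffding's
decomposition to the corresponding centered $U$-statistic. The summands of the
linear part are $O(1+\iota_i/h)$. By Rosenthal's inequality, the $q$th absolute
moment of that part is $O\{(nh)^{-q/2}+(nh)^{1-q}\}=O(r_n^q)$, as $nh\ge1$.

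For the remaining part we use the following inequality (Gin\'e et al., 2000,
Proposition 2.1, display (2.18) and Section 2.5). If $F=F(O_1,O_2)$ is symmetric and
$\E(F\mid O_1)=0$, then
\[
\E\Big|\sum_{i\ne i'}F(O_i,O_{i'})\Big|^q\lesssim
(n^2\E F^2)^{q/2}+n\E\{n\E(F^2\mid O_1)\}^{q/2}+n^2\E|F|^q.
\]
For our degenerate kernel, \eqref{env} and Jensen's inequality give
\[
\E(F^2\mid O_1)\lesssim\frac{\iota_1}{h^2\eps^2}+\frac1{h\eps^2},\qquad
\E|F|^q\lesssim(h\eps^2)^{1-q}.
\]
The right side of the inequality is therefore at most a multiple of
\[
\{n^2/(h\eps^2)\}^{q/2}\big\{1+(nh)^{1-q/2}+(n^2h\eps^2)^{1-q/2}\big\}
\lesssim\{n^2/(h\eps^2)\}^{q/2}.
\]
After division by $n(n-1)$, the degenerate part has $L^q$ norm
$O\{r_n(n\eps^2)^{-1/2}\}$, which is also $O(r_n)$.

To obtain the supremum over $\Theta$, use Sobolev's inequality
$\sup_\Theta|f|^q\lesssim\int_\Theta(|f|^q+|\nabla f|^q)$, valid for $q>d$, and take
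expectations. Both assertions now hold for each block $j$. They pass to the stacked
vector because $\|(J^{-1}\sum_jV_j^2)^{1/2}\|_q\le\max_j\|V_j\|_q$ for any random
variables $V_j$. \qed

\subsection{Proof of Lemma \ref{nondeg}}
By \eqref{env} and Lemma \ref{mean},
\begin{equation}\label{phibd}
|\varphi_i(s)|\lesssim1+\iota_i/h,
\end{equation}
which gives the upper bound. For the lower bound we correlate $\varphi_i$ with the
full-data score. Define
\[
S=\sum_lP_l\int_{I_l}Z\,d\mathcal M,\qquad
\Xi(t)=\sum_lP_l\int_{I_l\cap(0,t]}Z(v)\lambda_0(v)e^{\beta_0(v)^TZ(v)}dv.
\]
Then $\E S=0$ and $\E|S|^2\lesssim h$. For a failure observed at $t\in I_l$, we have
$S=P_lZ(t)-\Xi(t)$. When $S$ is multiplied by $Y(t')$ and a bounded function of the
history up to $t'$, it can be replaced by $-\Xi(t')$ inside the expectation, by the
martingale property.

It follows, as in \eqref{f}, that the $j$th blocks of $-G$, $\E(\psi_1S^T)$ and
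$\E(\psi_2S^T)$ all have the form
\[
J^{-1/2}\sum_lw_lP_l\sum_{0\le l-k<j}\eps^{-2}\int_{Q_{kl}}\int_{Q_{kl}}
a(x)g_0(t)\rho(x')g(t',b_l^0)\,V\,dx\,dx',
\]
with $V$ equal, respectively, to
\begin{align*}
V_0&=\E_{t',b_l^0}\big[\{Z(r')-\mu_0(x)\}\{P_lZ(t')\}^T\big],\\
V_1&=\E_{t,\beta_0(t)}\big[\{Z(r)-\mu(x',b_l^0)\}\{P_lZ(t)-\Xi(t)\}^T\big],\\
V_2&=\E_{t',b_l^0}\big[\{Z(r')-\mu_0(x)\}\Xi(t')^T\big].
\end{align*}
By \eqref{cont}, $V_1+V_2=V_0+O(\eta)$. Hence
$\E(\varphi_1S^T)=-\Lambda G+O(\eta)=\Pi+O(\eta)$, where $S$ is computed for subject
1. For a unit vector $v$ and small $c_0$, the Cauchy--Schwarz inequality gives
\[
\tfrac14\le\{\E(v^T\varphi_1S^T\Pi^Tv)\}^2\le\var(v^T\varphi_1)\,\E|S|^2
\lesssim h\,\var(v^T\varphi_1). \tag*{\qed}
\]

\subsection{Proof of Theorem \ref{main}}
(i) Since $|U_n(\hat\theta)|\le|U_n(\theta^0)|$, Lemma \ref{mean}(b) gives
\[
|\hat\theta-\theta^0|\lesssim|u(\hat\theta)-u(\theta^0)|
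\le2\sup_\Theta|U_n-u|+2|u(\theta^0)|.
\]
By Lemma \ref{fluct}, for every $q\ge2$,
\begin{equation}\label{rate}
\|\hat\theta-\theta^0\|_q\lesssim r_n+|u(\theta^0)|.
\end{equation}
As $\Pi\theta^0=\beta_0(s)$, Lemma \ref{mean}(a) proves the claim at grid points. At
other points there is an additional error of at most $L\eps$.

(ii) Under \eqref{bw} we have $\eps/h\to0$, $n\eps^2\asymp h^{-1/2}$ and
$\eps\asymp r_nh^{1/4}$, so the lemmas apply for large $n$. Write $V\prec a_n$ if the
maximum of $|V|$ over the grid points in $[s_0,\tau]$ is $O_p(n^ca_n)$ for every
$c>0$. There are at most $\tau n^{1/2}$ grid points, so bounds
$\|V\|_q\lesssim a_n$ for all $q$ imply $V\prec a_n$.

We have $u(\theta^0)\prec r_n$. By \eqref{rate} and Lemma \ref{fluct},
$\hat\theta-\theta^0\prec r_n$ and $U_n(\hat\theta)\prec r_n$. Since $u$ has bounded
second derivatives, also $\dot U_n-G\prec r_n$ uniformly on the segment from
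$\theta^0$ to $\hat\theta$. With probability tending to one, $\hat\theta$ is interior
to $\Theta$ at every grid point, and then $\hat G^TU_n(\hat\theta)=0$. Consequently,
\[
G^TU_n(\hat\theta)\prec r_n^2,\qquad
U_n(\hat\theta)-U_n(\theta^0)-G(\hat\theta-\theta^0)\prec r_n^2.
\]
Thus $\hat\beta(s)-\beta_0(s)-\Lambda U_n(\theta^0)\prec r_n^2$. Put
$\mathcal B_n(s)=\Lambda u(\theta^0)$ at grid points, and add
$\beta_0(t_l)-\beta_0(s)$ to it for other $s\in I_l$. The second part of Lemma
\ref{fluct} yields, for some $c>0$ and uniformly on $[s_0,\tau]$,
\begin{equation}\label{lin}
\hat\beta(s)-\beta_0(s)=\mathcal B_n(s)+\frac1n\sum_{i=1}^n\varphi_i(s)+O_p(n^{-c}r_n).
\end{equation}
By \eqref{phibd} and Lemma \ref{nondeg}, the Lyapunov ratio of the sum is
$O\{nh^{-2}(n/h)^{-3/2}\}=O(r_n)$. This proves asymptotic normality. Bernstein's
inequality and a union bound over the grid show that the average in \eqref{lin} is
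uniformly $O_p\{r_n(\log n)^{1/2}\}$, which proves the last assertion. \qed

\subsection{Proof of Corollary \ref{sand}}
Given $O_i$, each block of $\hat\psi_i(\theta^0)$ is an average of independent terms
controlled by \eqref{env}. Apply Bernstein's inequality conditionally, with a union
bound over $i$, the blocks and the grid. With probability tending to one,
simultaneously for all $i$ and $s$,
\[
|\hat\psi_i(\theta^0)-\psi_1(O_i)-\psi_2(O_i)|
\lesssim\frac{\iota_i}h\Big(\frac{\log n}{n\eps^2}\Big)^{1/2}.
\]
The same argument applied to $\bar H$ shows that $\hat\psi_i$ and its Jacobian are
$O(\iota_i/h)$ uniformly on $\Theta$. Bernstein's inequality also gives
$n^{-1}\sum_i\iota_i\lesssim h$ at all grid points, with probability tending to one.

Now $\hat\theta-\theta^0$, $\hat\Lambda-\Lambda$ and $u(\theta^0)$ are all
$\prec r_n$. So for some $c>0$, with probability tending to one,
$|\hat\varphi_i-\varphi_i|\le n^{-c}(1+\iota_i/h)$ for all $i$ and $s$. Hence
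\[
\max_s\frac hn\sum_i|\hat\varphi_i(s)-\varphi_i(s)|^2=O_p(n^{-2c}).
\]
By \eqref{phibd}, the entries of $h\varphi_i(s)\varphi_i(s')^T$ are $O(1/h)$ and have
second moments $O(1/h)$. Their averages are therefore within
$O_p\{r_n(\log n)^{1/2}\}$ of their means, uniformly in $s$ and $s'$. The
Cauchy--Schwarz inequality gives, after decreasing $c$,
\begin{equation}\label{cov}
\max_{s,s'}\Big|\frac hn\sum_i\hat\varphi_i(s)\hat\varphi_i(s')^T
-h\E\{\varphi_1(s)\varphi_1(s')^T\}\Big|=O_p(n^{-c}).
\end{equation}
Take $s=s'$. \qed

\subsection{Proof of Corollary \ref{const}}
Repeat the preceding proofs with $h=1$, $W=(0,\tau]$ and $\theta^0=\beta_0$. The left
side of \eqref{taylor} is now zero, so every term $h^m$ disappears and
$\eta=\omega(\eps)+\eps$. In Lemma \ref{mean}(b), the intervals
$I_l\subset[s_0/2,\tau]$ supply the required negative quadratic term. The other
intervals contribute at most $O(\eta)|\theta-\theta^0|^2$. Thus all three lemmas
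hold for small $\eps\ge n^{-1/2}$, with $|u(\beta_0)|\lesssim\eps$. The risk bound
follows from \eqref{rate}.

Under the stronger form of (C4), the proof of Lemma \ref{mean}(a) gives
$|u(\beta_0)|\lesssim\eps^{1+\gamma}=o(n^{-1/2})$. Also
$n\eps^2\asymp n^{\gamma/(2+\gamma)}$. So \eqref{lin} and \eqref{cov} hold with
$r_n=n^{-1/2}$ and negligible bias. The $\varphi_i$ are bounded and their variance is
bounded below, so the central limit theorem applies. \qed

\section{The validity proof of the resampling strategy}
We prove Theorem \ref{band} using three published results. Let $V_1,\dots,V_n$ be
independent and identically distributed centered vectors in $\mathbb R^k$, $k\ge3$,
whose coordinates have variance one. Let $V^*$ be a centered Gaussian vector with the
same covariance, and let $F_n$ be the distribution function of $\max_j|V_j^*|$.
\begin{enumerate}[label=(\alph*)]
\item If $|V_{ij}|\le B$, the distribution function of
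$\max_j|n^{-1/2}\sum_iV_{ij}|$ is uniformly within $O[\{B^2\log^7(kn)/n\}^{1/6}]$ of
$F_n$ (Chernozhukov et al., 2017, Proposition 2.1).
\item For all $z$ and $e>0$, $F_n(z+e)-F_n(z)\lesssim e(\log k)^{1/2}$ (Nazarov's
inequality; Chernozhukov et al., 2017, Lemma A.1).
\item If the covariance of $V^*$ is changed by at most $e\in(0,1)$ in each entry,
then $F_n$ changes uniformly by $O\{e^{1/3}\log^{2/3}(2k/e)\}$ (Chernozhukov et al.,
2015, Theorem 2, applied to $(V^*,-V^*)$).
\end{enumerate}
Take $V_i$ to be the vector of the standardized $v^T\varphi_i(s)$ over the grid points
in $[s_0,\tau]$. Then $k\le\tau n^{1/2}$. By \eqref{phibd} and Lemma \ref{nondeg}, we
may take $B\lesssim h^{-1/2}$, so the error in (a) tends to zero. In particular,
$\mathcal S_0=\max_j|n^{-1/2}\sum_iV_{ij}|=O_p\{(\log n)^{1/2}\}$.

Let $\mathcal S=\sup_s|v^T\{\hat\beta(s)-\beta_0(s)\}|/\hat\sigma(s)$. The bandwidth
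conditions give $(h^m+\eps)/r_n=o\{(\log n)^{-1/2}\}$. By \eqref{lin} and Corollary
\ref{sand}, it follows that $\mathcal S-\mathcal S_0=o_p\{(\log n)^{-1/2}\}$. Then (a)
and (b) imply
\[
\sup_z|\Pr(\mathcal S\le z)-F_n(z)|\to0.
\]

Given the data, $\tilde{\mathcal S}$ is the largest absolute coordinate of a centered
Gaussian vector. By \eqref{cov} and Lemma \ref{nondeg}, its covariance is entrywise
within $O_p(n^{-c})$ of that of $V^*$. By (c), the conditional distribution function
of $\tilde{\mathcal S}$ is uniformly within $o_p(1)$ of $F_n$. For any small $e>0$,
therefore, $c_\alpha$ lies between the $1-\alpha-e$ and $1-\alpha+e$ quantiles of
$F_n$ with probability tending to one. Since $F_n$ is continuous,
$\Pr(\mathcal S\le c_\alpha)\to1-\alpha$. These quantiles are $O\{(\log n)^{1/2}\}$,
and $\hat\sigma(s)=O_p(r_n)$ uniformly, which gives the width. \qed

\section{Proof of the lower bounds}
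We take $p=1$. For larger $p$, append independent time-constant coordinates with zero
coefficients. In each case we construct two laws in $\mathcal P$, indexed by $\pm$,
whose values of $\beta_0(s)$ differ by a fixed multiple of $\varrho=h^m$. If the
chi-squared divergence between the two laws of one observation is $O(1/n)$, Le Cam's
two-point bound gives $\mathcal R_n(s)\gtrsim\varrho^2$ (Tsybakov, 2009, Theorem 2.2).

Throughout, $C=\tau$ and $y=(t-s)/h$. The function $\phi$ is smooth, takes values in
$[0,1]$, vanishes outside $(-1,1)$ and has $\phi(0)=1$. Densities of $X$ are taken with
respect to Lebesgue measure on $[0,\tau)$ plus a unit atom at $\tau$.

\subsection{Proof of Theorem \ref{lower}(i) and (iii)}
Let $Z$ be constant in time and uniform on $[-1,1]$. Let $\lambda_0=1$ and
$\beta_\pm(t)=\pm\varrho\phi(y)$. For large $L$, both laws belong to the stated
subclass of $\mathcal P$. The two densities of $(Z,X)$ are bounded below and differ by
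$O[\varrho\{h+I(|t-s|\le h,\,t<\tau)\}]$. The divergence is $O(\varrho^2h)$, and
$h=n^{-1/(2m+1)}$ proves (i).

For (iii), take $s=0$ and condition on the visit schedule, with $R_1=\infty$ if $M=0$.
On $\{X<R_1\}$ only $X$ is observed. Its density is the same under both laws, by the
symmetry $Z\mapsto-Z$. The conditional divergence is thus
$O[\varrho^2\{h^2+hI(R_1\le h)\}]$. Since $\Pr(R_1\le h)\le Lh$, the divergence is
$O(\varrho^2h^2)$. Take $h=n^{-1/(2m+2)}$. \qed

\subsection{Proof of Theorem \ref{lower}(ii)}
We change the coefficient near $s$, and hide the change by altering the covariate paths
of a fraction $\varrho$ of the subjects.

\emph{Construction.} Decrease $\Delta$ so that $[s-\Delta,s+\Delta]\subset(0,\tau)$. Fix
three smooth functions with values in $[0,1]$. The first, $\pi$, vanishes outside
$(s-\Delta,s+\Delta)$ and equals one on $[s-\Delta/2,s+\Delta/2]$. The second,
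$\beta_*$, vanishes outside the latter interval and equals one near $s$. The third,
$\phi_0$, equals one on $(-\infty,-2]$ and zero on $[-1,\infty)$. Let
$W=[s-2h,s+h]$, with $h$ so small that $\beta_*=1$ on $W$. Put
\[
\bar F(z)=\exp\Big\{-\int_0^{s-2h}e^{\beta_*(t)z}dt\Big\},
\]
and define $\bar z\in[-1,1]$ by $\int_{-1}^1(z-\bar z)e^z\bar F(z)dz=0$.

Let $V_1,V_2,V_3$ be independent and uniform on $[-1,1]$. Let $\sigma\in\{-1,1\}$ have
conditional mean
\[
\E_\pm(\sigma\mid V_1,V_2,V_3)=\pm(V_1-\bar z)e^{V_1}/6,
\]
which lies in $(-1,1)$. By the choice of $\bar z$,
\begin{equation}\label{orth}
\E_\pm\{\sigma\bar F(V_1)\mid V_2\}=0.
\end{equation}
Independently, a subject is a \emph{mover} with probability $\varrho$ and a
\emph{stayer} otherwise. Set $\zeta(t)=V_1$ for a stayer, and
\[
\zeta(t)=\phi_0(y)V_1+\{1-\phi_0(y)\}V_2/2+\phi(y)\sigma/2
\]
for a mover. The covariate is $Z(t)=\pi(t)\zeta(t)+\{1-\pi(t)\}V_3$. Given all these
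variables, $T$ has hazard $\lambda_\pm\{t,Z(t)\}$, where
\[
\lambda_\pm(t,z)=\exp\{\beta_*(t)z\mp\varrho\phi_1(y)(z-\bar z)\},\qquad
\phi_1(y)=\tfrac16\E(e^{V_2/2})\sinh\{\phi(y)/2\}.
\]
This is model \eqref{model} with $\beta_\pm(t)=\beta_*(t)\mp\varrho\phi_1(y)$, and
$\phi_1(0)>0$. The hazard depends on $Z(t)$ only where $Z(t)=\zeta(t)$.

\emph{The conditions.} We have $|Z|\le1$, and the paths are smooth with uniformly
bounded variation. The hazards are bounded above and below. The stayers ensure the
variance bound in (C2). Since $\varrho\le h$, we have
$\E|Z(t)-Z(r)|\lesssim(1+\varrho/h)|t-r|\lesssim|t-r|$. This gives the rest of (C2),
and makes $\mu_0$ Lipschitz, so (C4) holds. Condition (C3) holds because
$\varrho=h^m$.

For the subclass, write $\E\{Z(r)^\nu Y(t)e^{\beta_\pm(t)Z(t)}\}$, $\nu=0,1$, as the
mean of
\[
Z(r)^\nu\exp\Big[\beta_\pm(t)Z(t)-\int_0^t\lambda_\pm\{v,Z(v)\}dv\Big].
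\]
Its derivatives of order $k$ in $(r,t)$ are $O(1+\varrho h^{-k})$ for stayers and
$O(h^{-k})$ for movers. After averaging they are bounded for $k\le m$. The same holds
for the baseline hazards $\exp\{\pm\varrho\phi_1(y)\bar z\}$.

\emph{Comparison of densities.} Let $q_\pm^r(z,t)$ be the density of $(\zeta(r),X)$ on
$[-1,1]\times[0,\tau]$. The stayers make it bounded below. We claim that
\begin{equation}\label{claim}
|q_+^r(z,t)-q_-^r(z,t)|\lesssim\varrho\{h+I(r\in W,\,t\in W)\}\qquad(t\ge r).
\end{equation}
For $t<s-2h$ the densities coincide. For $t\ge s-2h$, the density of $X$ at $t$ given
the path is a product of three factors. The first is $\bar F(V_1)$. The second is the
probability of surviving $W\cap[0,t]$. The third is $\lambda_\pm\{t,\zeta(t)\}$ if
$t\in W$. If $t>s+h$, the third factor is a bounded function of $t$ and $\zeta(s+h)$
that is the same for both signs.

For stayers, replace the second factor by its value for the hazard $e^{V_1}$. This
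changes the density by $O(\varrho h)$, and the new factor is $1+O(h)$ and free of the
sign. For movers, replace the second factor by one, and $\lambda_\pm\{t,\zeta(t)\}$ by
$e^{\zeta(t)}$. This also changes the density by $O(\varrho h)$. Indeed, movers have
probability $\varrho\le h$, and among them $\zeta(r)$ has a bounded density, because
$V_1$ or $V_2$ always has a coefficient of at least $1/3$. There are now three cases.

If $r,t\in W$, both the stayers and the movers contribute $O(\varrho)$ to the
difference.

If $r<s-2h$ and $t\in W$, then $\zeta(r)=V_1$. The stayers contribute
\[
-\varrho\bar F(z)\phi_1(y)(z-\bar z)e^z+O(\varrho h).
\]
The movers contribute
\[
\tfrac12\varrho\bar F(z)\big[\E_+\{e^{\zeta(t)}\mid V_1=z\}
-\E_-\{e^{\zeta(t)}\mid V_1=z\}\big]=\varrho\bar F(z)\phi_1(y)(z-\bar z)e^z.
\]
Here both sides vanish for $y\le-1$, and for $y>-1$ we used
$e^{\zeta(t)}=e^{V_2/2}[\cosh\{\phi(y)/2\}+\sigma\sinh\{\phi(y)/2\}]$. The leading
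terms cancel.

If $t>s+h$, the stayers' contributions are equal after the replacement. For movers,
the third factor is a function of $V_2$. If $|r-s|\ge h$, then $\zeta(r)$ does not
involve $\sigma$, and the contributions are equal. If $|r-s|<h$, then $\zeta(r)$ is a
function of $(V_2,\sigma)$, and they are equal by \eqref{orth}. This proves
\eqref{claim}.

\emph{Conclusion.} Condition on the visit schedule and on $V_3$. These are independent
of $(\zeta,X)$ and have the same law under both signs. Let $r$ be the only visit in
$(s-\Delta,s+\Delta)$, if there is one. The observation is then a function of $X$ and,
when $X\ge r$, of $\zeta(r)$. Taking $r=0$ in \eqref{claim} and integrating over $z$
shows that the densities of $X$ differ by $O(\varrho h)$. On $\{X\ge r\}$ we use
\eqref{claim} itself. The conditional divergence is therefore
$O[\varrho^2\{h^2+hI(r\in W)\}]$. A visit falls in $W$ with probability at most $3Lh$,
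so the divergence is $O(\varrho^2h^2)$. Taking $h=n^{-1/(2m+2)}$ completes the
proof. \qed

\end{document}
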